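\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Lk}{Lk}
\newcommand\BC{\mathbb C}
\newcommand\BZ{\mathbb Z}
\newcommand\BP{\mathbb P}
\newcommand\BL{\mathbb L}
\newcommand\BLP{\mathbb{LP}}
\newcommand\fV{\mathfrak V}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cJ{\mathcal J}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cY{\mathcal Y}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\wt{\widetilde}

\title{On the smoothability of the linked projective space}
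\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linked projective spaces are quiver Grassmannians designed to parameterize the limit divisors of a degenerating linear series. De Le\'on, Esteves and Vital proved that they have the Hilbert polynomial of the small diagonal, and asked whether they are degenerations of it. Over the complex numbers, we determine when this is so in the symplectic category. We attach to each linked net a local system of rank one, its holonomy. We prove that the linked projective space has a semistable $C^\infty$-smoothing if and only if the torsion Chern class of the holonomy vanishes, and that the fibers of every such smoothing are nearly holomorphic and Hamiltonian isotopic to the diagonal. The class vanishes if the maps of the net commute, and always in dimension at most three, but not in dimension four. Finally, the holonomy itself obstructs algebraic smoothings. In particular, the original question has a negative answer, already for a surface with seven components.
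\end{abstract}

\maketitle

\section{Introduction}

When a smooth curve degenerates to a reducible one, a linear series on it has many limits, one for each twist by the components of the special fiber \cite{EH,Oss}. Esteves, Santos and Vital abstracted the linear algebra of these limits into the notion of a linked net, and showed that the limit divisors are parameterized by an associated quiver Grassmannian, the \emph{linked projective space} \cite{ESV1,ESV2}. If the net does come from a degeneration, this space is the special fiber of a Mustafin scheme \cite{Mus,Fal,CHSW}, and hence a flat limit of the small diagonal in a product of projective spaces. The axioms of a linked net, however, make no reference to a degeneration.

There is good evidence that the axioms remember one. Esteves and de Le\'on showed that every linked projective space has the Chow class of the diagonal \cite{EL}. De Le\'on, Esteves and Vital then showed that it has simple normal crossings and the multivariate Hilbert polynomial of the diagonal \cite{LEV}. The main problem they leave open is whether it is always a flat degeneration of the diagonal. The Hilbert polynomial cannot decide this, since the Hilbert scheme of the diagonal is reducible \cite{CS}.

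In this paper we show that the answer is negative, but that the expected degeneration exists in symplectic geometry, up to a single torsion obstruction. We work over $\BC$.

Let $\fV$ be an exact finitely generated linked net of vector spaces of dimension $r+1$ over a $\BZ^n$-quiver, with minimum set of generators $H$ and linked projective space
\[
\BLP(\fV)\subseteq\BP_H\coloneqq\prod_{u\in H}\BP(V_u).
\]
The maps of $\fV$ are only required to commute up to scalars. We assemble these scalars into a local system $\BL$ of rank one, the \emph{holonomy}, on the complex of polygons of $H$ with its vertices removed. Its first Chern class $c(\fV)$ is torsion. By a \emph{$C^\infty$-smoothing} we mean a smooth family whose local equations are $x_1\cdots x_m=tg$ and $z=th$, as for a semistable degeneration, except that the unit $g$ and the map $h$ need not be holomorphic; see Definition~\ref{def:smoothing}. Our main result, Theorem~\ref{thm:main}, states that
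\[
\BLP(\fV)\text{ has a $C^\infty$-smoothing}\quad\Longleftrightarrow\quad c(\fV)=0,
\]
and that the fibers of \emph{every} $C^\infty$-smoothing are symplectic submanifolds of $\BP_H$ which are Hamiltonian isotopic to the small diagonal. Their tangent spaces tend uniformly to complex subspaces as $t\to0$. The class $c(\fV)$ vanishes for all $n$ and $r$ if the maps of $\fV$ commute. It also vanishes whenever $n\le4$ or $r\le3$, and neither bound can be improved. When it vanishes, we obtain the geometric explanation of the Chow class and the Hilbert polynomial asked for in \cite{LEV}, and the same conclusion for all Chern numbers (Corollary~\ref{cor:chern}).

The word ``symplectic'' cannot be replaced by ``complex''. If $\BL$ is nontrivial, then $\BLP(\fV)$ is not a flat limit of any smooth variety (Theorem~\ref{thm:nonsmoothable}). This happens for a net with $n=r=2$ and seven generators (Example~\ref{ex:hexagon}), to which the main theorem applies.

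Here is the mechanism of the proof. We order the generators so that they can be added one at a time. For a configuration of lattices, adding a vertex blows up the total space along a smooth center in the special fiber, an idea that goes back to Mustafin \cite{Mus}. For an abstract net there is no total space, so we blow up a $C^\infty$-smoothing instead. To make this possible, the parameter $t$ must be adjusted along a union of double loci that we call the wall. The adjustment requires a logarithm, which exists because $c(\fV)=0$ and a certain part of the complex of polygons is acyclic. The new fiber is then the graph, over the old one, of a map of the form $[t\alpha:\hat\beta]$. We deform it through the graphs of $[\sigma\alpha:\hat\beta]$ for $|t|\le|\sigma|\le1$. The derivatives of these maps are unbounded, yet their graphs stay nearly holomorphic, uniformly in $\sigma$. At $\sigma=1$ the new factor is redundant, and we conclude by induction.

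The holonomy computes Friedman's obstruction to $d$-semistability \cite{Fri}. Tehrani, McLean and Zinger proved that the topological version of this obstruction is the only one to smoothing an abstract normal-crossings symplectic variety \cite{TMZ}. Their theorem is the model for the existence part of ours, but it does not identify the smoothing, and we do not use it. The passage from nearly holomorphic to symplectic submanifolds is due to Donaldson \cite{Don}. That nonrealizable linear data may have symplectic realizations was shown for pseudoline arrangements by Ruberman and Starkston \cite{RS}. Our seven-component surface is in the spirit of the extra components in Alexeev's moduli of stable toric pairs \cite{Ale}.

We do not address algebraic smoothability for nets with trivial holonomy. It would also be interesting to know whether a linked projective space with $c(\fV)\ne0$ can be a limit of nearly holomorphic submanifolds in a family that is not semistable.

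Section~\ref{sec:smoothings} treats $C^\infty$-smoothings of arbitrary normal-crossings schemes. Section~\ref{sec:nets} recalls linked nets, defines the holonomy, and gives the nonsmoothable examples. Section~\ref{sec:main} carries out the induction and proves the main theorem.

\section{Smoothings of normal-crossings schemes}\label{sec:smoothings}

Let $\BP$ be a projective manifold with complex structure $J$ and K\"ahler form $\omega$. Let $X\subseteq\BP$ be a simple normal-crossings subscheme of pure dimension $r$, with singular locus $D$. For maps and charts, \emph{smooth} means $C^\infty$. We write $\cC$ for the sheaf of smooth complex-valued functions.

\subsection{$C^\infty$-smoothings}

\begin{definition}\label{def:smoothing}
A \emph{$C^\infty$-smoothing} of $X$ is a smooth manifold $\cY\supseteq X$ with smooth maps $\iota\colon\cY\to\BP$ and $t\colon\cY\to\BC$ such that $X=t^{-1}(0)$, the map $\iota|_X$ is the inclusion, and each point of $X$ is the center of a \emph{good chart}. This is a smooth chart $(x_1,\dots,x_m,y_1,\dots,y_{r+1-m})$, with values in $\BC^{r+1}$, in which:
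\begin{enumerate}[label=(S\arabic*)]
\item $t$ is a smooth unit times $x_1\cdots x_m$;
\item $\iota=\iota_0+th$ in holomorphic coordinates on $\BP$, where $h$ is smooth, and $\iota_0$ is holomorphic and maps $\{x_1\cdots x_m=0\}$ isomorphically onto an open subset of $X$.
\end{enumerate}
\end{definition}

An embedded holomorphic smoothing with nonsingular total space is an example. We shrink $\cY$ around $X$ freely. The map $(\iota,t)$ is injective on $X$ and an immersion along $X$, so we may assume it is an embedding. For small $\eps\ne0$, the \emph{fiber} $Y_\eps\coloneqq\iota(t^{-1}(\eps))$ is then a compact submanifold of $\BP$, and $Y_\eps$ converges to $X$ as $\eps\to0$.

Let $\cA$ be the sheaf, along $X$, of functions of the form $f\circ\iota+tg$ with $f$ holomorphic and $g$ smooth. In a good chart, these are the functions that are holomorphic modulo $t\cC$. Thus $\cA/t\cC=\cO_X$. A \emph{lift} of a holomorphic function on $X$ is a preimage of it in $\cA$.

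\begin{lemma}\label{lem:charts}
Let $(x,y)$ be a good chart centered at $p$.
\begin{enumerate}
\item Let $x'_i,y'_l\in\cA$ vanish at $p$. If each $x_i'$ is a smooth unit times $x_i$, and the $y'_l$ restrict to coordinates on $\{x=0\}$, then $(x',y')$ is a good chart.
\item If $\xi$ and $\mu$ are products of disjoint sets of the $x_i$, and $f\in\cC$ satisfies $\xi f\in\mu\cC$, then $f\in\mu\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the Jacobian at $p$ is block triangular and invertible, so $(x',y')$ is a chart satisfying (S1). Its restriction to $X$ is a holomorphic isomorphism onto $\{x_1'\cdots x_m'=0\}$ near $p$. Hence each element of $\cA$ is congruent modulo $t\cC$ to a holomorphic function of $(x',y')$, which gives (S2).

For (2), Taylor's formula and Borel's lemma show that $f\in x_i\cC$ if and only if $\partial^kf/\partial\bar x_i^k$ vanishes on $\{x_i=0\}$ for every $k\ge0$. This condition is unchanged when $f$ is multiplied by $x_l$ with $l\ne i$. Apply this to each factor of $\mu$ in turn.
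\end{proof}

A real subspace $T$ of a tangent space of $\BP$ is \emph{$\delta$-complex} if the distance from $J\zeta$ to $T$ is at most $\delta|\zeta|$ for every $\zeta\in T$. If $\delta<1$, then $\omega|_T$ is nondegenerate. A submanifold is $\delta$-complex if its tangent spaces are.

\begin{lemma}\label{lem:estimate}
Let $q$ be close to the center of a good chart, with $t(q)\ne0$. Choose $k$ such that $\delta\coloneqq|x_k(q)|$ is minimal, so that $|t(q)|=O(\delta)$ and $\delta=O(|t(q)|^{1/(r+1)})$. For each $\zeta\in\ker dt_q$ of length one in the chart, there is $\zeta'\in\ker dt_q$ such that the derivation
\[
\err(f)\coloneqq df(\zeta')-\sqrt{-1}\,df(\zeta)
\]
has the following properties, with constants independent of $q$ and $\zeta$.
\begin{enumerate}
\item $\err(y_l)=0$ for each $l$, and $\err(f)=O(\delta)$ for each $f\in\cA$.
\item If $f$ lifts a unit times a product of distinct $x_i$ with $i\ne k$, then $\err(f)=O(\delta|f(q)|)$.
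\end{enumerate}
In particular, $Y_\eps$ is $O(|\eps|^{1/(r+1)})$-complex.
\end{lemma}

\begin{proof}
By (S1), $dt/t$ differs from $\sum dx_i/x_i$ by a bounded form. So it takes a bounded value on $\sqrt{-1}\,\zeta$. On the vector $\kappa x_k\mathbf e_k$, where $\mathbf e_k$ is the $k$-th basis vector and $\kappa\in\BC$, it takes the value $\kappa+O(\delta|\kappa|)$. Hence $\zeta'\coloneqq\sqrt{-1}\,\zeta+\kappa x_k\mathbf e_k$ lies in $\ker dt_q$ for some bounded $\kappa$. If $f=f_0+tg$ with $f_0$ holomorphic, then
\[
\err(f)=\kappa x_k\,\partial f_0/\partial x_k+O(|t|).
\]
This gives (1). In (2), take $f_0$ to be a holomorphic unit times the given product. Then $|t|=O(\delta|f_0|)$, and the claim follows. For the last assertion, apply (1) to the components of $\iota$, and use that $(\iota,t)$ is an immersion and $X$ is compact.
\end{proof}

\subsection{Isotopies}

Two families of compact submanifolds of $\BP$, indexed by small $\eps\ne0$, are \emph{equivalent} if their members of index $\eps$ are isotopic through $O(|\eps|^{1/(r+1)})$-complex submanifolds.

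Let $p\in D$. Given $l\ge2$ functions $f_1,\dots,f_l\in\cO_{X,p}$ that vanish at $p$ and have product zero, choose lifts $\wt f_i$ and put
\begin{equation}\label{eq:bracket}
\langle f_1,\dots,f_l\rangle(p)\coloneqq\big(\wt f_1\cdots\wt f_l/t\big)(p).
\end{equation}
This does not depend on the lifts, because $l\ge2$. If the $f_i$ are equations of the branches of $X$ at $p$, then it is nonzero. For two $C^\infty$-smoothings, the quotient of these nonzero numbers does not depend on the equations. It defines a continuous function $D\to\BC^*$, the \emph{ratio} of the two smoothings.

\begin{prop}\label{prop:unique}
If the ratio of two $C^\infty$-smoothings $\cY_0$ and $\cY_1$ has a continuous logarithm, then their fibers are equivalent.
\end{prop}

\begin{proof}
Consider a family of $C^\infty$-smoothings whose good charts depend smoothly on $\theta\in[0,1]$. By compactness, Lemma~\ref{lem:estimate} holds uniformly in $\theta$, so the fibers at the two ends are equivalent. Replacing $t$ by $te^{\theta g}$, for a smooth function $g$, gives such a family. Approximating the logarithm by a smooth function, we may thus assume that the ratio has positive real part.

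Cover $X$ by finitely many coordinate neighborhoods $U\subseteq\BP$ in which its ideal is generated by the entries of $f_U=(x_1\cdots x_m,z_1,z_2,\dots)$. Since $X$ is a neighborhood retract, its normal bundle $N$ extends to a smooth complex vector bundle $E$ near $X$. Choose smooth frames $\phi_U$ of $E$ that are close, along $X$, to the frames of $N$ dual to the $f_U$. With a partition of unity $(\rho_U)$, put $f\coloneqq\sum\rho_U\phi_Uf_U$. Locally, $f_{U'}=M_{U'U}f_U$ for holomorphic matrices $M_{U'U}$ restricting to the transition functions of $N$. Therefore $f=\phi f_U$, where $\phi=\sum\rho_{U'}\phi_{U'}M_{U'U}$ is a smooth frame near $X$.

On $\cY_j\subseteq\BP\times\BC$ we have $f=t\nu_j$ for a smooth section $\nu_j$ of $E$, which we extend to a neighborhood of $X\times\{0\}$. Put
\[
\cY_\theta\coloneqq\big\{f=t\big((1-\theta)\nu_0+\theta\nu_1\big)\big\}.
\]
In the frame $\phi$, the equations are $x_1\cdots x_m=tg_\theta$ and $z=th_\theta$, where $g_\theta=(1-\theta)g_0+\theta g_1$. At a point of $D$, the quotient $g_1/g_0$ is the ratio, so $g_\theta\ne0$. The implicit function theorem then shows that $\cY_\theta$ is a manifold there, and that the coordinates other than $z$ form a good chart. At a point of $X-D$, a good chart is given by $t$ and coordinates on $X$. For $\theta=0,1$ we recover the given smoothings, by dimension. This is the required family.
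\end{proof}

\section{Linked nets, polygons, and holonomy}\label{sec:nets}

\subsection{Linked nets}

We identify a $\BZ^n$-quiver with the quiver having vertex set $\BZ^{n+1}/\BZ\one$, where $\one=e_0+\dots+e_n$, and arrows $a\to a+e_i$; see \cite{ESV1}. Order $\BZ^{n+1}$ coordinatewise, and write $\doteq$ for equality up to a nonzero scalar.

In these coordinates, the definition in \cite[Sec.~3.3]{LEV} reads as follows. An \emph{exact linked net} $\fV$ consists of vector spaces $V_a$ of dimension $r+1$ for $a\in\BZ^{n+1}$, and maps $\varphi^a_b\colon V_a\to V_b$ for $a\le b$. All are invariant under translation by $\one$, we have $\varphi^a_a=\mathrm{id}$, and:
\begin{enumerate}[label=(L\arabic*)]
\item $\varphi^b_c\varphi^a_b\doteq\varphi^a_c$ for $a\le b\le c$;
\item $\varphi^a_{a+\one}=0$;
\item $\ker\varphi^a_b\cap\ker\varphi^a_c=0$ if $a=\min(b,c)$;
\item $\im\varphi^a_b=\ker\varphi^b_{a+\one}$ for $a\le b\le a+\one$.
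\end{enumerate}
Here $\varphi^a_b$ is the composition along a chosen path from $a$ to $b$. We call $\fV$ \emph{commutative} if equality holds in (L1). For instance, fix a regular smoothing of a reducible curve and a line bundle on the curve. The natural maps between the twists of the bundle commute, so any net of spaces of sections of these twists is commutative, whether or not it is a limit.

By (L1) and (L3),
\begin{equation}\label{eq:kernels}
\ker\varphi^a_b\cap\ker\varphi^a_c=\ker\varphi^a_{\min(b,c)}\qquad\text{for }b,c\ge a.
\end{equation}

For a set of vertices $G$, let $\wt G\subseteq\BZ^{n+1}$ be its preimage. We use the same letter for an element of $\wt G$ and its class. We say $G$ \emph{generates} $\fV$ if for each $b$ there is $a\in\wt G$ with $a\le b$ and $\varphi^a_b$ surjective. From now on $\fV$ is finitely generated, and $H$ is its minimum set of generators.

\begin{lemma}\label{lem:lattice}
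If $a\in\wt H$ and $b\ge a$, then $\varphi^a_b=0$ if and only if $b\ge a+\one$. The poset $\wt H$ is a lattice, and its meet $\wedge$ satisfies $\ker\varphi^a_b\cap\ker\varphi^a_c=\ker\varphi^a_{b\wedge c}$ for $a\le b,c$ in $\wt H$.
\end{lemma}

\begin{proof}
A vertex $a$ lies in $H$ if and only if no $\varphi^{a-e_i}_a$ is surjective. Indeed, if none is, then $a$ belongs to every generating set. If one is, then $V_a$ is the image of the space at some generator, which is a different vertex by (L2). By (L4), we conclude that $a\in\wt H$ if and only if $\varphi^a_{a+\one-e_i}\ne0$ for every $i$. The first statement follows, since $\ker\varphi^a_b=\ker\varphi^a_{\min(b,a+\one)}$ by \eqref{eq:kernels}.

Let $a,a'\in\wt H$ and $b=\max(a,a')$. Given $i$, we may assume $b_i=a_i$. Then $\varphi^a_{b+\one-e_i}\ne0$, whence $\varphi^b_{b+\one-e_i}\ne0$. Thus $\wt H$ is closed under maxima, as also shown in \cite{EL}. Consequently, below each element of $\BZ^{n+1}$ there is a largest element of $\wt H$, and the map from it is an isomorphism because $H$ generates. Applying this to $\min(b,c)$ gives $b\wedge c$, and the formula follows from \eqref{eq:kernels}.
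\end{proof}

\subsection{Convex sets and polygons}

A nonempty subset $G\subseteq H$ is \emph{convex} if $\wt G$ is closed under $\wedge$. Then $\wt G$ is itself a lattice, though its join may differ from that of $\wt H$. A nonempty subset $\Delta\subseteq H$ is a \emph{polygon} if $\wt\Delta$ is totally ordered. We list its elements as $\dots<u_0<u_1<\cdots$, with $u_{i+m}=u_i+\one$ for $m=|\Delta|$. The \emph{shadow} of $b$ in $\Delta$ is the largest $u_i\le b$. Let $K_G$ be the simplicial complex of the polygons contained in $G$, which we identify with its realization.

\begin{lemma}\label{lem:remove}
Let $G\subseteq H$ be such that $\wt G$ is a lattice for the induced order, and $|G|>1$. There are $v<w<v+\one$ in $\wt G$ such that every $b>v$ in $\wt G$ satisfies $b\ge w$. The preimage of $G-\{v\}$ is closed under the meet of $\wt G$, and $\Delta\cup\{w\}$ is a polygon for each polygon $\Delta\subseteq G$ containing $v$. Moreover, $K_G$ is contractible.
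\end{lemma}

\begin{proof}
Fix $h\in\wt G$, and let $v$ be maximal among the elements of $\wt G$ that are not $\ge h$. All elements above $v$ are $\ge h$. They are therefore closed under meets, and there is a least one, $w$. The least lift $u\ge v$ of any other vertex satisfies $w\le u\not\ge v+\one$, so $w<v+\one$. Clearly $v$ is not the meet of two larger elements. If $v<u<v+\one$, then $w\le u<w+\one$, which gives the statement on polygons. So the link of $v$ is a cone, and $K_G$ collapses onto $K_{G-\{v\}}$. Contractibility follows by induction.
\end{proof}

For convex $G$, let $X_G\subseteq\BP_G\coloneqq\prod_{u\in G}\BP(V_u)$ be the subscheme of tuples of lines $p=(p_u)$ such that $\varphi^a_b(p_a)\subseteq p_b$ for all $a\le b$ in $\wt G$. Thus $X_H=\BLP(\fV)$. Given local generators $s_u$ of the tautological bundles, each $\varphi\doteq\varphi^a_b$ defines a function $\lambda(\varphi)$ on $X_G$ by $\varphi(s_a)=\lambda(\varphi)s_b$. For $p\in X_G$, put
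\[
\Delta(p)\coloneqq\{u\in G\mid\varphi^a_u(p_a)=0\text{ for all }a<u\text{ in }\wt G\}.
\]

For $G=H$, the next statement is essentially contained in \cite{ESV2,LEV}. We include a proof, which adapts the argument of \cite[Sec.~5]{Fal}.

\begin{prop}\label{prop:local}
Let $G$ be convex and $p\in X_G$.
\begin{enumerate}
\item The set $\Delta(p)$ is a polygon, say $(u_i)$, of size $m$. Near $p$, the scheme $X_G$ is the graph over an open subset of $X_{\Delta(p)}$ given by $p_b=\varphi^{u_i}_b(p_{u_i})$, where $u_i$ is the shadow of $b$.
\item A neighborhood of $p$ is isomorphic to an open subset of $\{x_1\cdots x_m=0\}\subseteq\BC^{r+1}$, with $x_i=\lambda(\varphi^{u_{i-1}}_{u_i})$. On it, $\Delta(q)=\{u_i\mid x_i(q)=0\}$.
\item For each polygon $\Delta=(u_i)$ in $G$, the locus where $\Delta(q)=\Delta$ is a nonempty open subset of $\prod_i\BP(\ker\varphi^{u_i}_{u_{i+1}})$. Its closure $X_{G,\Delta}\coloneqq\{q\mid\Delta\subseteq\Delta(q)\}$ is nonsingular, connected and simply connected.
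\end{enumerate}
\end{prop}

\begin{proof}
Let $u,u'\in\wt{\Delta(p)}$ and $h=u\wedge u'$. By Lemma~\ref{lem:lattice}, the line $p_h$ has nonzero image in $V_u$ or in $V_{u'}$, so $h=u$ or $h=u'$. Given $b\in\wt G$, a minimal $a\le b$ with $\varphi^a_b(p_a)\ne0$ lies in $\wt{\Delta(p)}$, and it must be the shadow of $b$. Hence $\Delta(p)$ is a polygon, and the formula for $p_b$ holds near $p$. Conversely, by (L1), this formula and the equations of $X_{\Delta(p)}$ imply all the equations of $X_G$. This proves (1).

Put $\varphi_i\coloneqq\varphi^{u_{i-1}}_{u_i}$. Choose periodically a complement $E_j\subseteq V_{u_j}$ to $\im\varphi_j=\ker\varphi^{u_j}_{u_{j+m-1}}$. For $j\le i<j+m$, the space $E_j$ maps isomorphically onto a complement of $\im\varphi^{u_{j-1}}_{u_i}$ in $\im\varphi^{u_j}_{u_i}$. We may thus identify each $V_{u_i}$ with $\bigoplus_{j\in\BZ/m}E_j$ so that $\varphi_i$ is the projection with kernel $E_i$. At $p$ we have $s_{u_{j-1}}\in E_j$. Near $p$, scale $s_{u_{j-1}}$ so that its $E_j$-component $f_j$ lies in a fixed affine hyperplane. The equations $\varphi_i(s_{u_{i-1}})=x_is_{u_i}$ are then equivalent to
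\[
s_{u_i}=\sum_{j=i+1}^{i+m}x_{i+1}\cdots x_{j-1}f_j\quad\text{for all }i,\qquad x_1\cdots x_m=0.
\]
This gives the local model, and the description of $\Delta(q)$ follows from (1).

The locus in (3) consists of the tuples of lines in the spaces $\ker\varphi^{u_i}_{u_{i+1}}$ that have nonzero image in $V_b$ for each $b\in\wt G$ with shadow $u_i$. Now $\ker\varphi^{u_i}_{u_{i+1}}=\im\varphi^{u_{i+1}-\one}_{u_i}$, and $\varphi^{u_{i+1}-\one}_b\ne0$ by Lemma~\ref{lem:lattice}. So the locus is nonempty. By (2), its closure is $X_{G,\Delta}$ and is nonsingular. Being projective and rational, it is simply connected.
\end{proof}

\subsection{Holonomy}

For a polygon $\Delta=(u_i)$ of size $m\ge2$, consider the line
\[
L_\Delta\coloneqq\BC\varphi^{u_0}_{u_1}\otimes\BC\varphi^{u_1}_{u_2}\otimes\dots\otimes\BC\varphi^{u_{m-1}}_{u_m}.
\]
If $\Delta'\subseteq\Delta$ and $|\Delta'|\ge2$, composing consecutive maps gives an isomorphism $L_\Delta\to L_{\Delta'}$, by (L1) and Lemma~\ref{lem:lattice}. These isomorphisms are transitive. So they define a local system $\BL$ on the complement $K_H^\circ$ of the vertices in $K_H$, with stalk $L_\Delta$ on the open simplex $\Delta$.

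\begin{definition}
The local system $\BL$ is the \emph{holonomy} of $\fV$. We denote by $c(\fV)\in H^2(K_H^\circ,\BZ)$ its first Chern class, that is, the image of its class in $H^1(K^\circ_H,\BC^*)$ under the connecting map of the exponential sequence. It is a torsion class.
\end{definition}

\begin{prop}\label{prop:vanishing}
If $\fV$ is commutative, or $n\le4$, or $r\le3$, then $c(\fV)=0$.
\end{prop}

\begin{proof}
If $\fV$ is commutative, the elements $\bigotimes\varphi^{u_{i-1}}_{u_i}$ trivialize $\BL$. In general, since $K_H$ is contractible, excision gives $H^2(K_H^\circ,\BZ)=\bigoplus_{u\in H}H^2(\Lk u,\BZ)$. We show that these groups are torsion-free. The link $\Lk u$ is the order complex of $\{b\in\wt H\mid u<b<u+\one\}$. It is a subcomplex of a triangulated $(n-1)$-sphere, so Alexander duality settles the case $n\le4$.

By Lemma~\ref{lem:lattice}, the map $b\mapsto\ker\varphi^u_b=\im\varphi^{b-\one}_u$ identifies the poset with a family of nonzero proper subspaces of $V_u$, closed under nonzero intersections. If $r\le2$, the link is a graph. If $r=3$, consider the members lying in some hyperplane of the family. Any three hyperplanes have nonzero intersection, so by the nerve theorem these members span a subcomplex that is empty or simply connected. The link is obtained from it by adding vertices and edges only. Hence $H_1(\Lk u,\BZ)$ is free, and $H^2(\Lk u,\BZ)$ is torsion-free.
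\end{proof}

Let $G$ be convex, and let $\cY$ be a $C^\infty$-smoothing of $X_G$. For each polygon $\Delta\subseteq G$ of size $m\ge2$, Formula~\eqref{eq:bracket} defines a continuous map
\begin{equation}\label{eq:c}
c_\Delta\colon X_{G,\Delta}\to L_\Delta^*,\qquad c_\Delta(p)(\varphi_1\otimes\dots\otimes\varphi_m)\coloneqq\langle\lambda(\varphi_1),\dots,\lambda(\varphi_m)\rangle(p).
\end{equation}
Rescaling the $s_u$ does not change it. Since $\lambda$ is multiplicative, the $c_\Delta$ are compatible with inclusions of polygons. They vanish nowhere, by Proposition~\ref{prop:local}(2).

A \emph{logarithm} over $G$ is a local system of sets $\Lambda$ on $K^\circ_G$, with a map to $\BL^*-\{0\}$ that is a universal covering on each stalk. Its stalks are $\BC$-torsors. By the exponential sequence, a logarithm over $H$ exists if and only if $c(\fV)=0$. We say $\cY$ is \emph{subordinate} to $\Lambda$ if the $c_\Delta$ have continuous liftings $\wt c_\Delta\colon X_{G,\Delta}\to\Lambda_\Delta$ that are compatible with inclusions of polygons.

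\begin{lemma}\label{lem:log}
Every $C^\infty$-smoothing of $X_G$ is subordinate to some logarithm. Two that are subordinate to the same logarithm have equivalent fibers.
\end{lemma}

\begin{proof}
Choose universal coverings $\Lambda_\Delta$ and liftings $\wt c_\Delta$, which exist by Proposition~\ref{prop:local}(3). For $\Delta'\subseteq\Delta$, the variety $X_{G,\Delta}$ is nonempty and connected. So there is a unique lifting $\Lambda_{\Delta'}\to\Lambda_\Delta$ of the transition map that carries $\wt c_{\Delta'}$ to $\wt c_\Delta$ on it. By uniqueness, these liftings are transitive. For the second statement, the differences of the maps $\wt c_\Delta$ of the two smoothings glue to a logarithm of their ratio, and Proposition~\ref{prop:unique} applies.
\end{proof}

\begin{thm}\label{thm:nonsmoothable}
If $\BL$ is nontrivial, then every proper flat deformation of $\BLP(\fV)$ over $\BC[[t]]$ has singular generic fiber. In particular, $\BLP(\fV)$ is not a flat degeneration of the small diagonal.
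\end{thm}

\begin{proof}
Choose a component of $K^\circ_H$ on which $\BL$ is nontrivial. The corresponding $X_{H,\Delta}$ form a connected component $D_0$ of the singular locus $D$. The sheaf $T^1$ of local first-order deformations is a line bundle on the reduced scheme $D$, and locally the deformation $x_1\cdots x_m=tg$ corresponds to $g|_D$; see \cite{Fri}. Formula~\eqref{eq:c} makes sense for first-order deformations, and it computes the values of $g$. Thus a section of $T^1$ over $D_0$ gives compatible holomorphic maps $X_{H,\Delta}\to L_\Delta^*$. These are constant, so they form a section of $\BL^*$ over the chosen component, which must vanish. Hence $H^0(D_0,T^1)=0$.

Suppose a deformation is locally trivial along $D_0$ modulo $t^k$. Modulo $t^{k+1}$, it is locally of the form $x_1\cdots x_m=t^kg$. The class of $g$ in $T^1$ does not depend on the local trivialization modulo $t^k$, because automorphisms of a trivial deformation are exponentials of vector fields, and so lift to higher order. These classes glue to a section over $D_0$, which is zero. By induction, the deformation is locally trivial along $D_0$ to every order. Therefore $t$ is not nilpotent on the relative singular subscheme, and the generic fiber is singular.
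\end{proof}

\subsection{Linked nets with prescribed holonomy}

Let $A_0,\dots,A_n$ be nonzero proper subspaces of $V=\BC^{r+1}$ with zero intersection. Let $\cP$ be the poset of the nonzero intersections of one or more of them, and $|\cP|$ its order complex.

\begin{prop}\label{prop:examples}
For each local system of rank one on $|\cP|$, there is an exact linked net of dimension $r+1$ over a $\BZ^n$-quiver for which $K_H$ is the cone over $|\cP|$, and $\BL$ restricts to the given local system on $|\cP|\times(0,1)\subseteq K_H^\circ$.
\end{prop}

\begin{proof}
Let $q_{AB}\in\BC^*$, for $A\subseteq B$ in $\cP$, be a cocycle, and put $q_{AV}=q_{VV}=1$. For $A\in\cP\cup\{V\}$, put $h_A\coloneqq-\sum_{A\subseteq A_i}e_i$, and let $\wt H$ consist of all $h_A+k\one$. It is closed under maxima. Also, $h_A\le h_B+k\one$ exactly when $k\ge1$, or $k=0$ and $A\subseteq B$. Attach to $h_A$ the space $V/A\oplus A$, and define the map from $h_A$ to $h_B+k\one$ by
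\[
(\bar x,y)\longmapsto(\bar x,q_{AB}y)\ \text{ if }k=0,\qquad(\bar x,y)\longmapsto(\bar y,0)\ \text{ if }k=1,
\]
and as zero if $k\ge2$. Then (L1) and (L2) hold on $\wt H$.

For $A\subseteq B$, the map from $h_A$ to $h_B$ has kernel $B/A\oplus0$ and image $V/B\oplus A$. These are the image and the kernel of the map from $h_B$ to $h_A+\one$, so (L4) holds on $\wt H$. Now let $A,B$ be incomparable and $C=A\cap B$. The meet of $h_A$ and $h_B$ is $h_C$ if $C\ne0$, and $h_V-\one$ otherwise. In both cases, the two maps leaving the meet have kernels $A/C$ and $B/C$, whose intersection is zero.

Extend the net to $\BZ^{n+1}$ by replacing each $a$ with the largest element of $\wt H$ below it. This operation is monotone, commutes with translation by $\one$, and takes minima to meets. So (L1)--(L4) hold. No map between distinct elements of $\wt H$ is surjective, so $H$ is the minimum set of generators. The complex $K_H$ is the cone over $|\cP|$ with apex $h_V$.

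Let $\ell_A\in L_{\{h_A,h_V\}}$ be the tensor product of the two given maps. For $A\subsetneq B$ in $\cP$, the product of the three given maps around the polygon $\{h_A,h_B,h_V\}$ goes to $q_{AB}\ell_A$ and to $\ell_B$. Thus $q$ is the transition cocycle of $\BL$.
\end{proof}

\begin{example}\label{ex:hexagon}
Take the three coordinate planes in $\BC^3$. Then $n=r=2$, the complex $|\cP|$ is a hexagon, and $|H|=7$. Choose a local system with monodromy different from $1$. The resulting surface $\BLP(\fV)\subseteq(\BP^2)^7$ is not a flat degeneration of the diagonal, by Theorem~\ref{thm:nonsmoothable}, although $c(\fV)=0$.
\end{example}

\begin{example}\label{ex:rp2}
Consider the triangulation of the real projective plane with six vertices and ten triangles. Assign six general vectors in $\BC^5$ to the vertices, and take the spans of the triangles. No two triangles are disjoint, so these spans intersect only in the spans of common faces. Thus $\cP$ is the face poset, and $(n,r)=(9,4)$. Alternatively, let the triangles be a basis of $\BC^{10}$, and take for each vertex the span of the triangles containing it. Then $\cP$ is the opposite poset, and $(n,r)=(5,9)$. In both cases, the local system with monodromy $-1$ gives $c(\fV)\ne0$. By Lemma~\ref{lem:log}, the scheme $\BLP(\fV)$ has no $C^\infty$-smoothing.
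\end{example}

\section{Symplectic smoothing of a linked projective space}\label{sec:main}

A \emph{small diagonal} in $\BP_G$ is the image of a map from $\BP^r$ that is an isomorphism onto each factor. Any two are isotopic through complex submanifolds. We call a $C^\infty$-smoothing of $X_G$ \emph{standard} if its fibers are equivalent to the constant family of a small diagonal.

\subsection{Removing a vertex}

Fix a convex set $G$ with $|G|>1$, and $v<w$ as in Lemma~\ref{lem:remove}. Then $G'\coloneqq G-\{v\}$ is convex. Write $X\coloneqq X_G$ and $X'\coloneqq X_{G'}$, with strata $X_\Delta$ and $X'_\Delta$. Put $\psi\coloneqq\varphi^v_w$ and $\chi\coloneqq\varphi^w_{v+\one}$. As in the proof of Proposition~\ref{prop:local}, identify $V_v$ and $V_w$ with $A\oplus B$ so that $\psi$ and $\chi$ are the projections onto $A$ and $B$.

Let $p\in X'$, with polygon $(u_i)$ of size $m$. Index it so that $u_0$ is the shadow of $v$, and let $u_j$ be the shadow of $w$, so that $0\le j\le m$. Near $p$, put $S\coloneqq\varphi^{u_0}_v(s_{u_0})$. By Proposition~\ref{prop:local}, the vectors $S$ defined at nearby points differ by units. So $Z\coloneqq\{S=0\}\subseteq X'$ is well defined. By the same proposition and (L1),
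\begin{equation}\label{eq:ximu}
\psi(S)=\xi s_w,\qquad\chi(s_w)=\mu S,
\end{equation}
where $\xi$ is a unit times $x_1\cdots x_j$ and $\mu$ is a unit times $x_{j+1}\cdots x_m$. In components, we may therefore write
\[
s_w=(\alpha,\beta),\qquad S=(\xi\alpha,\eta),\qquad\beta=\mu\eta.
\]

\begin{lemma}\label{lem:blowup}
Over $X'-Z$, the scheme $X$ is the graph of $[S]$. If $p\in Z$, then $j=1$, $\alpha(p)\ne0$, and $\eta\colon X'_{\Delta(p)}\to B$ is a submersion at $p$. Over a neighborhood of such a point,
\[
X=\big\{(q,[\xi'\alpha(q):\eta'])\ \big|\ [\xi':\eta']\in\BP(\BC\oplus B),\ (\xi,\eta)(q)\in\BC(\xi',\eta')\big\}.
\]
\end{lemma}

\begin{proof}
For $a<v$ in $\wt{G'}$, the vector $\varphi^a_v(s_a)$ is a multiple of $S$. Every map from $v$ to $\wt{G'}$ factors through $\psi$. So $X\subseteq X'\times\BP(V_v)$ is defined by $S\in p_v$ and $\psi(p_v)\subseteq p_w$. This gives the first statement.

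Let $p\in Z$. Any line in $B$ extends $p$ to a point of $X$ whose polygon is $\Delta(p)\cup\{v\}$. Hence $u_0<v<u_1$, and $w\le u_1$. By \eqref{eq:ximu} we have $\xi(p)=0$, so $j\ne0$. Thus $w=u_1$ and $j=1$. Also $\beta(p)=0$, so $\alpha(p)\ne0$.

On $X'_{\Delta(p)}$, the line $p_{u_0}$ varies freely in $\ker\varphi^{u_0}_w=\im\varphi^{w-\one}_{u_0}$. The map $\varphi^{u_0}_v$ sends this space onto $\im\varphi^{w-\one}_v=B$ and kills $s_{u_0}(p)$. So $\eta$ is a submersion there.

Finally, $\psi(p_v)\subseteq p_w$ says that $s_v=(\xi'\alpha,\eta')$ with $\xi'\beta=0$, and $S\in p_v$ says that $(\xi,\eta)=\rho(\xi',\eta')$ for some $\rho$. The latter implies $\xi'\beta=\xi\mu\eta'=0$, so the equation $\xi'\beta=0$ is redundant.
\end{proof}

In particular, $Z$ is nowhere dense, so $S$ and $s_w$ determine $\xi$ and $\mu$. Rescaling $S$ or $s_w$ multiplies $\xi$ by a unit and $\mu$ by its inverse.

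\subsection{The wall}

For $b\in\wt G$, let $k_v(b)$ be the least $k$ with $b\le v+k\one$, and define $k_w(b)$ likewise. The difference $k_v-k_w$ is a function $G\to\{0,1\}$. Let $G_0\ni v$ and $G_1\ni w$ be its fibers. A polygon is \emph{mixed} if it meets both. Let $\Pi\subseteq K_G^\circ$ be the union of the open simplices of the mixed polygons.

In the notation above, $u_1,\dots,u_j\in G_1$ and $u_{j+1},\dots,u_m\in G_0$. So the \emph{wall} $W\coloneqq\{\xi=\mu=0\}\subseteq X'$ is the union of the $X'_\Delta$ for mixed $\Delta\subseteq G'$. If $\{u,v\}$ is a polygon with $u\ne v,w$, then $u<v<w<u+\one$ for a suitable lift, so $u\in G_0$. Hence a polygon containing $v$ is mixed if and only if it contains $w$.

\begin{lemma}\label{lem:acyclic}
We have $H^1(\Pi,\BZ)=0$.
\end{lemma}

\begin{proof}
The functions $k_v$ and $k_w$ take joins in $\wt G$ to maxima. So $\wt G_0$ and $\wt G_1$ are closed under joins, and hence are lattices. By Lemma~\ref{lem:remove}, the complexes $K_G$, $K_{G_0}$ and $K_{G_1}$ are contractible. The open sets $K_G-K_{G_1}$ and $K_G-K_{G_0}$ deformation retract onto $K_{G_0}$ and $K_{G_1}$. They cover $K_G$ and intersect in $\Pi$. Now apply Mayer--Vietoris.
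\end{proof}

Fix a logarithm $\Lambda$ over $G$, and a $C^\infty$-smoothing $\cY'$ of $X'$ subordinate to its restriction.

\begin{lemma}\label{lem:wall}
There is a section $\wt d$ of $\Lambda$ over $\Pi$ whose image $d$ in $\BL^*$ satisfies $d_{\{v,w\}}(\psi\otimes\chi)=1$, and for which the following hold after multiplying $t$ by the exponential of a smooth function.
\begin{enumerate}
\item For each mixed $\Delta\subseteq G'$, the map $\wt c_\Delta$ is constant, with value $\wt d_\Delta$.
\item Near each point of $X'$, the functions $\xi$ and $\mu$ have lifts whose product is $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point of $W$ we have $0<j<m$. In a good chart, any lifts $\wt\xi$ and $\wt\mu$ are then smooth units times $x_1\cdots x_j$ and $x_{j+1}\cdots x_m$. They generate an ideal $\cJ\subseteq\cC$ independent of choices, which we extend by the unit ideal off $W$. The unit $\gamma\coloneqq\wt\xi\wt\mu/t$ is independent of choices modulo $\cJ$. In particular, it is a well-defined function on $W$.

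Let $\Delta\subseteq G'$ be mixed. Locally on $X'_\Delta$, both $\gamma$ and $c_\Delta$ are holomorphic units times the restriction of $x_1\cdots x_m/t$. So $d_\Delta\coloneqq c_\Delta/\gamma$ is holomorphic, hence constant. These constants are compatible with inclusions. For mixed $\Delta$ containing $v$, let $d_\Delta$ correspond to the functional on $L_{\{v,w\}}$ with value $1$ on $\psi\otimes\chi$.

To see that $d$ is a section over $\Pi$, it suffices to compare the two definitions on a polygon $u<v<w<u+\one$. Put $\varphi\coloneqq\varphi^u_v$, and choose $\varphi'\doteq\varphi^w_{u+\one}$ with $\varphi\varphi'=\chi$. At a general point of $X'_{\{u,w\}}$ we have $S=\varphi(s_u)$, so $\xi=\lambda(\psi\varphi)$ and $\mu=\lambda(\varphi')$. Thus $d_{\{u,w\}}(\psi\varphi\otimes\varphi')=1$. This is the required equality, since $\psi\varphi\otimes\varphi'$ and $\psi\otimes\chi$ are the images of $\varphi\otimes\psi\otimes\varphi'$.

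By Lemma~\ref{lem:acyclic}, $d$ lifts to a section $\wt d$ of $\Lambda$. The differences $\wt c_\Delta-\wt d_\Delta$ glue to a continuous logarithm of $\gamma$ on $W$. This selects a branch of $\log\gamma$ near each point of $W$, and the branches agree modulo $\cJ$. A partition of unity gives a smooth function $g$ on $\cY'$ congruent to all of them. Replace $t$ by $te^g$ and $\wt c_\Delta$ by $\wt c_\Delta-g$. Then (1) holds, and $\gamma\equiv1$ modulo $\cJ$.

Near a point of $W$ we can now write $\gamma=(1+\wt\xi f_1)(1+\wt\mu f_2)$ with $f_1,f_2$ smooth. Divide $\wt\mu$ by the first factor and $\wt\xi$ by the second. This changes them by multiples of $t$, and makes their product $t$. Off $W$, one of $\xi,\mu$ is a unit and the other is zero. There we lift the unit, and take $t$ divided by that lift as the lift of the other.
\end{proof}

\subsection{Blowing up a smoothing}

We normalize $\cY'$ as in Lemma~\ref{lem:wall}. From now on, $\xi$ and $\mu$ also denote local lifts with $\xi\mu=t$, and $\eta$ a local lift. We take $s_w=(\alpha,\beta)$ to be the pullback of a holomorphic generator on $\BP(V_w)$. Then $\mu\eta\equiv\beta$ modulo $t\cC$.

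If $\xi(1+\mu f_1)$ and $\mu(1+\xi f_2)$ are other lifts with product $t$, then $(1+\mu f_1)(1+\xi f_2)=1$. So $\xi f_2\in\mu\cC$, and Lemma~\ref{lem:charts}(2) gives $\xi f_2\in t\cC$. It follows that the local homomorphism $s_w\mapsto\mu\eta$, from the tautological bundle to $B$, is independent of all choices modulo $t\mu\cC$. A partition of unity therefore gives a global homomorphism $s_w\mapsto\hat\beta$ which is locally of the form
\[
\hat\beta=\mu\eta
\]
for a suitable lift $\eta$. We always use that lift. For $\sigma\in\BC^*$, define
\[
F_\sigma\coloneqq[\sigma\alpha:\hat\beta]\colon\cY'\longrightarrow\BP(V_v).
\]
Let $\cY\subseteq\cY'\times\BP(V_v)$ be the closure of the graph of $q\mapsto F_{t(q)}(q)$ over $\{t\ne0\}$.

\begin{lemma}\label{lem:construction}
With its natural maps to $\BP_G$ and $\BC$, the space $\cY$ is a $C^\infty$-smoothing of $X$ subordinate to $\Lambda$.
\end{lemma}

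\begin{proof}
Where $t\ne0$, we have $[t\alpha:\hat\beta]=[\xi\alpha:\eta]$. Off $Z$, this extends to a map with components in $\cA$ that restricts to $[S]$ on $X'$. So good charts of $\cY'$ are good charts of $\cY$ there.

At $p\in Z$, Lemmas~\ref{lem:blowup} and~\ref{lem:charts}(1) give a good chart in which $x_1=\xi$ and the components of $\eta$ are among the $y_l$. Over this chart, $\cY$ is the image of the ordinary blowup along $\{x_1=\eta=0\}$ under the embedding $(q,[\xi':\eta'])\mapsto(q,[\xi'\alpha(q):\eta'])$. The total transform of $x_1\cdots x_m=0$ is a reduced normal-crossings divisor, which maps isomorphically onto an open subset of $X$ by Lemma~\ref{lem:blowup}. The map to $\BP_G$ is holomorphic modulo $t\cC$. So holomorphic coordinates on the blowup provide good charts.

We now define the liftings $\wt c_\Delta$ for $\cY$. If $v\notin\Delta$, then $c_\Delta$ is pulled back from $X'_\Delta$, and we pull back its lifting. Next, $X_{\{v,w\}}$ lies over $Z$. Writing $(\xi,\eta)=\rho(\xi',\eta')$ on the blowup, we see that $\xi'$ and $\mu\rho$ lift $\lambda(\psi)$ and $\lambda(\chi)$, and their product is $t$. Hence $c_\Delta=d_\Delta$ whenever $v,w\in\Delta$, and we put $\wt c_\Delta\coloneqq\wt d_\Delta$. By Lemma~\ref{lem:wall}(1), this last equality now holds for every mixed polygon. If $v\in\Delta$ and $w\notin\Delta$, take the unique lifting compatible with $\wt c_{\Delta\cup\{w\}}$.

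It remains to check compatibility for $\Delta'\subseteq\Delta$ with $v\in\Delta$. Since $X_\Delta$ is connected, it suffices to do so on its nonempty subset $X_{\Delta\cup\{w\}}$. There, $\wt c_\Delta$ and $\wt c_{\Delta'}$ agree with the liftings for the mixed polygons $\Delta\cup\{w\}$ and $\Delta'\cup\{w\}$, and these are both given by $\wt d$.
\end{proof}

\begin{lemma}\label{lem:isotopy}
If $\cY'$ is standard, then so is $\cY$.
\end{lemma}

\begin{proof}
The fiber $Y_\eps$ is the graph of $F_\eps$ over $Y'_\eps$. We claim that the graph of $F_\sigma$ over $Y'_\eps$ is $O(|\eps|^{1/(r+1)})$-complex, uniformly for $|\eps|\le|\sigma|\le1$. Put $\tau\coloneqq\eps/\sigma$, so that $|\tau|\le1$. On $Y'_\eps$ we have two expressions,
\[
F_\sigma=[\sigma\alpha:\mu\eta]=[\xi\alpha:\tau\eta].
\]
Work in a good chart centered at $p\in X'$, chosen as in the last proof if $p\in Z$, and use the notation of Lemma~\ref{lem:estimate}. The derivative of $P\mapsto[P]$ is complex linear, of norm $O(1/|P|)$. So it suffices to show that $\err(P)=O(\delta|P|)$ for one of the two vectors $P$ displayed above. We choose the one that does not involve the smallest coordinate $x_k$.

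Suppose $k\le j$, and take $P=(\sigma\alpha,\mu\eta)$. The vector $(\alpha,\mu\eta)$ is bounded away from zero and $|\sigma|\le1$, so $|\sigma|=O(|P|)$. Thus $\err(\sigma\alpha)=O(\delta|P|)$. By Lemma~\ref{lem:estimate}(2), $\err(\mu)=O(\delta|\mu|)$. If $p\in Z$, then $\err(\eta)=0$. If not, then $\eta(p)\ne0$, because $\xi(p)=0$. In both cases $\err(\eta)=O(\delta|\eta|)$, and so $\err(\mu\eta)=O(\delta|P|)$.

Suppose $k>j$, and take $P=(\xi\alpha,\tau\eta)$. Now $\mu(p)=0$, so $\alpha(p)\ne0$, and Lemma~\ref{lem:estimate} gives $\err(\xi\alpha)=O(\delta|\xi\alpha|)$. If $p\in Z$, then $\err(\tau\eta)=0$. If not, then $(\xi\alpha,\eta)$ is bounded away from zero, so $|\tau|=O(|P|)$ and $\err(\tau\eta)=O(\delta|P|)$. This proves the claim.

Move $\sigma$ from $\eps$ to $1$ within the annulus. Then move $\hat\beta$ linearly to $\beta$. Since $\hat\beta-\beta$ is a multiple of $t$, Lemma~\ref{lem:estimate}(1) applies uniformly during this second step. We arrive at the image of $Y'_\eps$ under the holomorphic embedding $\BP_{G'}\to\BP_G$ given by $p_v=p_w$. This embedding takes small diagonals to small diagonals, and $\delta$-complex submanifolds to $O(\delta)$-complex ones. The lemma follows.
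\end{proof}

\begin{thm}\label{thm:main}
Let $\fV$ be an exact finitely generated linked net of complex vector spaces of dimension $r+1$ over a $\BZ^n$-quiver, let $H$ be its minimum set of generators, and fix any K\"ahler form on $\BP_H$.
\begin{enumerate}
\item The scheme $\BLP(\fV)\subseteq\BP_H$ has a $C^\infty$-smoothing if and only if $c(\fV)=0$. In particular, it has one if $\fV$ is commutative, or $n\le4$, or $r\le3$.
\item For every $C^\infty$-smoothing and every small $\eps\ne0$, the fiber $Y_\eps$ is an $O(|\eps|^{1/(r+1)})$-complex symplectic submanifold, and a Hamiltonian isotopy of $\BP_H$ carries it onto the small diagonal.
\end{enumerate}
\end{thm}

\begin{proof}
We claim that for each convex $G$ and each logarithm over $G$, there is a standard $C^\infty$-smoothing of $X_G$ subordinate to it. If $|G|=1$, take $\BP^r\times\BC$. Otherwise, induction gives one for $G'$. It remains standard after the normalization in Lemma~\ref{lem:wall}, by Proposition~\ref{prop:unique}. Lemmas~\ref{lem:construction} and~\ref{lem:isotopy} then give one for $G$.

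Take $G=H$. Since a logarithm over $H$ exists exactly when $c(\fV)=0$, Statement~(1) follows from the claim, Lemma~\ref{lem:log} and Proposition~\ref{prop:vanishing}.

Any $C^\infty$-smoothing is subordinate to some logarithm, and is therefore standard, by the claim and Lemma~\ref{lem:log}. For small $\eps$, its fiber is thus isotopic to the diagonal through symplectic submanifolds. An isotopy of compact symplectic submanifolds of a compact symplectic manifold is induced by an isotopy of ambient symplectomorphisms \cite[Prop.~4]{Aur}. This isotopy is Hamiltonian because $H^1(\BP_H,\mathbb R)=0$.
\end{proof}

\begin{cor}\label{cor:chern}
Assume $c(\fV)=0$. Then each polynomial in the hyperplane classes and the Chern classes of the virtual tangent bundle has the same degree on $\BLP(\fV)$ as on the small diagonal.
\end{cor}

\begin{proof}
Choose a $C^\infty$-smoothing of $X=\BLP(\fV)$, and write it as $f=t\nu$, as in the proof of Proposition~\ref{prop:unique}. Here $f$ and $\nu$ are sections of a bundle $E$ extending the normal bundle of $X$. The map $t$ is a submersion at the general points of $X$, so $X$ and $Y_\eps$ are homologous in the domain of $E$.

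In a local frame, $Y_\eps$ is defined by $f_U=(x_1\cdots x_m,z)$ plus a term of size $O(|\eps|)$ in $C^1$. On $Y_\eps$, the least singular value of the complex-linear map $df_U$ is bounded below by a constant times $|\eps|^{1-1/m}$, which is much larger. Hence the tangent bundle of $Y_\eps$ is close to a complex subbundle of $T\BP_H$ with quotient $E$. Its Chern classes as a symplectic bundle are then those of $T\BP_H-E$, which restricts on $X$ to the virtual tangent bundle. Now apply Theorem~\ref{thm:main}(2).
\end{proof}

By Riemann--Roch for local complete intersections \cite[Cor.~18.3.1]{Ful}, the corollary recovers, for these nets, the Chow class found in \cite{EL} and the Hilbert polynomial found in \cite{LEV}.

\begin{thebibliography}{CHSW11}

\bibitem[Ale02]{Ale} V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. \textbf{155} (2002), 611--708.

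\bibitem[Aur97]{Aur} D.~Auroux, \emph{Asymptotically holomorphic families of symplectic submanifolds}, Geom. Funct. Anal. \textbf{7} (1997), 971--995.

\bibitem[CHSW11]{CHSW} D.~Cartwright, M.~H\"abich, B.~Sturmfels, and A.~Werner, \emph{Mustafin varieties}, Selecta Math. \textbf{17} (2011), 757--793.

\bibitem[CS10]{CS} D.~Cartwright and B.~Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010), 1741--1771.

\bibitem[dLEV26]{LEV} F.~de Le\'on, E.~Esteves, and E.~Vital, \emph{On the Hilbert polynomial of the linked projective space}, arXiv:2609.37634.

\bibitem[Don96]{Don} S.~K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.

\bibitem[EH86]{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

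\bibitem[EdL25]{EL} E.~Esteves and F.~de Le\'on, \emph{Polymatroidal tilings and the Chow class of linked projective spaces}, arXiv:2508.14799.

\bibitem[ESV-I]{ESV1} E.~Esteves, R.~Santos, and E.~Vital, \emph{Quiver representations arising from degenerations of linear series, I}, arXiv:2112.00105.

\bibitem[ESV-II]{ESV2} E.~Esteves, R.~Santos, and E.~Vital, \emph{Quiver representations arising from degenerations of linear series, II}, 2025.

\bibitem[Fal01]{Fal} G.~Faltings, \emph{Toroidal resolutions for some matrix singularities}, Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001, 157--184.

\bibitem[Fri83]{Fri} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. \textbf{118} (1983), 75--114.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Mus78]{Mus} G.~A. Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR Sb. \textbf{34} (1978), 187--214.

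\bibitem[Oss19]{Oss} B.~Osserman, \emph{Limit linear series for curves not of compact type}, J. Reine Angew. Math. \textbf{753} (2019), 57--88.

\bibitem[RS16]{RS} D.~Ruberman and L.~Starkston, \emph{Topological realizations of line arrangements}, arXiv:1606.01776.

\bibitem[TMZ14]{TMZ} M.~Farajzadeh Tehrani, M.~McLean, and A.~Zinger, \emph{The smoothability of normal crossings symplectic varieties}, arXiv:1410.2573.

\end{thebibliography}

\end{document}
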